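\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,textwidth=6.25in,textheight=9in,centering]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\lm}{lm}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\dd}{\mathrm d}

\title[Nilpotent Jacobian maps in dimension three]{A short proof of the classification of\protect\\ nilpotent Jacobian maps in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

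\begin{document}

\begin{abstract}
Wang and Yan classified the polynomial maps in three variables with nilpotent Jacobian and linearly independent components, over any field of characteristic zero. We give a shorter proof that uses no earlier theorem on nilpotent Jacobians. We keep their observation that the generic fiber lies on a plane conic. A calculation at one point of a plane curve replaces the triangularization theorem of de Bondt and van den Essen. Two applications of a single unit identity replace the theory of closed polynomials and the construction of commuting affine derivations. Descent to the ground field becomes a linear system. Tameness, stable tameness of block extensions, and the theorem of de Bondt and van den Essen follow as consequences.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a ground field $K$ of characteristic zero. The Jacobian problem, which goes back to Keller~\cite{Keller}, asks whether a polynomial self-map of $K^n$ with nonzero constant Jacobian determinant must be an automorphism. Alp\"oge answered it negatively in July 2026 with a map in three variables; see~\cite{Essen2026,Gao}. By the reductions of Bass, Connell, and Wright~\cite{BCW} and Yagzhev~\cite{Yagzhev}, there are then also noninvertible maps $\id+H$ with $JH$ nilpotent, once $n$ is large enough. For $n=3$, by contrast, the maps with nilpotent Jacobian can be listed completely.

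The hard case is that of a map with $H(0)=0$ and linearly independent components. It does not occur when $JH$ has rank at most one~\cite{BCW}. Nor does it occur for homogeneous maps in three variables, which de Bondt and van den Essen~\cite{BE} showed to be linearly triangularizable. Van den Essen found inhomogeneous examples for all $n\geq3$; see~\cite[Theorem~7.1.7]{EssenBook}. Chamberland and van den Essen~\cite{CE}, Yan and Tang~\cite{YT}, and He and Yan~\cite{HY} classified the three-variable examples under extra assumptions on the shape of $H$.

Wang and Yan~\cite[Theorem~4.1]{WY} removed all such assumptions. They proved that every example in three variables is linearly conjugate over $K$ to one of the maps
\begin{equation}\label{eq:family}
 \Ncal_P=\bigl(P(y+x^2),\ z-2xP(y+x^2),\ P(y+x^2)^2\bigr),
 \qquad 0\neq P\in tK[t].
\end{equation}
This is Theorem~\ref{thm:main} below. Our purpose is to prove it more briefly, from textbook algebra alone.

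As in~\cite{WY}, there are two steps. Theorem~\ref{thm:pair} shows that two components become algebraically dependent after a linear conjugation. The proof in~\cite{WY} uses the theorem of~\cite{BE}, the rank-one theorem, closed polynomials~\cite{AP}, and geometric integrality of the generic curve. It then descends to $K$ by way of the normal form over $\overline K$. We need none of these. The only information required about the highest homogeneous part of $H$ is that it vanishes on no projective curve other than a line, and Lemma~\ref{lem:top} checks this directly. Straight fibers are excluded by the four-line Lemma~\ref{lem:slope}. Descent is automatic, because a dependent pair amounts to a constant vector in the kernel of the adjugate of $JH$.

Proposition~\ref{prop:normal} turns a dependent pair into~\eqref{eq:family}. Wang and Yan first determine the remaining component as a rational expression in a closed polynomial, then remove its denominators, and finally obtain a quadratic coordinate from a family of locally nilpotent derivations. We solve for the variable $y$ instead. Regarded as a function of $x$, $z$, and the first component of $H$, it has vanishing third derivatives in $x,z$. This gives the quadratic coordinate at once.

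Several ingredients are taken from~\cite{WY} and proved again here: the plane and conic equations, their comparison with the highest homogeneous part at infinity, the statement of Lemma~\ref{lem:paraboloid} and the outline of its proof, and the derivation $\Delta$ together with the first use of the unit identity~\eqref{eq:unit}. The factorization~\eqref{eq:factor} and the deductions of tameness and stable tameness are also theirs. Lemma~\ref{lem:slope} is an algebraic form of the classical gradient blow-up for Burgers' equation, and exchanging a variable with a component is the classical hodograph transformation.

Section~\ref{sec:prelim} fixes conventions. Sections~\ref{sec:pair} and~\ref{sec:normal} carry out the two steps and deduce tameness. Section~\ref{sec:blocks} records the application to block extensions, and Section~\ref{sec:remarks} recovers the theorem of~\cite{BE}.

\section{Notation and preliminaries}\label{sec:prelim}

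We write $H=(u,v,w)\in K[x,y,z]^3$ and $\Kcal=K(x,y,z)$. Subscripts $x,y,z$ on a function denote the usual partial derivatives.

\subsection{Polynomial automorphisms}
An \emph{elementary} automorphism adds to one variable a polynomial in the others. An automorphism over a ring is \emph{tame} if it is a product of linear and elementary ones. It is \emph{stably tame} if it becomes tame after finitely many fixed variables are adjoined.

\subsection{Nilpotence and changes of coordinates}\label{sub:nil}
By a \emph{change of coordinates} we mean that one matrix $T\in\GL_3(K)$ is applied both to $(x,y,z)$ and to $(u,v,w)$, inside the fixed field $\Kcal$. This replaces $H$ by $T\circ H\circ T^{-1}$ and $JH$ by $T(JH)T^{-1}$.

The matrix $JH$ is nilpotent exactly when $\det(I+sJH)=1$ for an indeterminate $s$. Expanding $\dd(x+su)\wedge\dd(y+sv)\wedge\dd(z+sw)$ in powers of $s$, we can write this condition as
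\begin{align}
 \dd u\wedge\dd y\wedge\dd z+\dd x\wedge\dd v\wedge\dd z+\dd x\wedge\dd y\wedge\dd w&=0,\label{eq:N1}\\
 \dd x\wedge\dd v\wedge\dd w+\dd u\wedge\dd y\wedge\dd w+\dd u\wedge\dd v\wedge\dd z&=0,\label{eq:N2}\\
 \dd u\wedge\dd v\wedge\dd w&=0.\label{eq:N3}
\end{align}
If a row or column of a nilpotent matrix vanishes off the diagonal, then its diagonal entry is zero and the complementary principal submatrix is nilpotent.

\subsection{Derivations}\label{sub:der}
We use the following standard facts about $K(x_1,\dots,x_n)$. Elements are algebraically independent if and only if their differentials are linearly independent, and $\dd f=0$ only for $f\in K$. For a transcendence basis $t_1,\dots,t_n$, the formula $\dd f=\sum_i\delta_i(f)\,\dd t_i$ defines commuting derivations $\delta_i$. The elements algebraic over $K(t_1,\dots,t_r)$ are those killed by $\delta_{r+1},\dots,\delta_n$, so they form a field stable under every $\delta_i$. Finally, if a derivation $\delta$ satisfies $\delta x=1$ and has kernel $M$, then $x$ is transcendental over $M$, and the elements killed by a power of $\delta$ are exactly those of $M[x]$.

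\begin{lemma}\label{lem:slope}
Let $f\in K[x_1,\dots,x_n]$, and let $q$ be a nonconstant rational function with $\dd f\wedge\dd q=0$. If $f_y+qf_z=0$ for two distinct variables $y,z$, then $f_y=f_z=0$.
\end{lemma}

\begin{proof}
Suppose that $f_z\neq0$. Then $\dd q$ is a nonzero multiple of $\dd f$, so $q_z\neq0$ and $E=\partial_y+q\partial_z$ kills both $f$ and $q$. Differentiating these two equations in $z$ gives $Ef_z=-q_zf_z$ and $Eq_z=-q_z^2$. Hence $E^kf_z=k!\,(-q_z)^kf_z\neq0$ for all $k$. But $E^2$ kills every variable, so by the Leibniz rule some power of $E$ kills the polynomial $f_z$.
\end{proof}

\section{Existence of a dependent pair}\label{sec:pair}

This section proves the first step. It requires neither $H(0)=0$ nor linear independence of the components.

\begin{theorem}[Dependent pair]\label{thm:pair}
If $H\in K[x,y,z]^3$ has nilpotent Jacobian, then $\dd u\wedge\dd w=0$ after a change of coordinates over $K$.
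\end{theorem}

The second column of the adjugate $\adj(JH)$ is $\nabla w\times\nabla u$. The theorem therefore says that $\adj(JH)\,e=0$ for some nonzero $e\in K^3$. Comparing coefficients of monomials turns this into a homogeneous linear system over $K$, whose solvability is unaffected by field extension. \emph{For the rest of this section we may thus assume that $K$ is algebraically closed.}

\subsection{Zeros of a homogeneous map}

\begin{lemma}\label{lem:top}
Let $G\in K[x,y,z]^3$ be nonzero and homogeneous of degree $d\geq1$, with $JG$ nilpotent. Then the ideal generated by its components contains a product of nonzero linear forms.
\end{lemma}

\begin{proof}
The zero set of $G$ in $\mathbb P^2$ consists of finitely many points and of the curves $g=0$, where $g$ is an irreducible common factor of the components. By the Nullstellensatz, it suffices to show that each such $g$ is linear.

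Suppose that $n=\deg g\geq2$, and write $G=g^mV$ with $m\geq1$ and $g\nmid V$. In characteristic zero the curve $g=0$ has only finitely many singular points and flexes. Choose another point on it, at which $V\neq0$. Take coordinates in which this point is $[1:0:0]$ and its tangent is $z=0$. After rescaling $g$ and $z$,
\[
 g(x,ty,t^2z)=t^2x^{n-1}(z-y^2/x)+O(t^3).
\]
For a map $F$, put $F^{(t)}=\diag(1,t^{-1},t^{-2})\,F(x,ty,t^2z)$. Then
\[
 \frac{V^{(t)}}{x^{\deg V}}
 =t^{-2}(0,0,\gamma_0)+t^{-1}\Bigl(0,\beta_0,\gamma_1\frac yx\Bigr)
 +\Bigl(\alpha,\ \beta_1\frac yx,\ \gamma_2\frac zx+\gamma_3\frac{y^2}{x^2}\Bigr)+O(t),
\]
where the Greek letters are constants and $(\alpha,\beta_0,\gamma_0)=V(1,0,0)\neq0$. Let $G_0$ be the coefficient of the lowest power of $t$ in $G^{(t)}$. It is the first nonzero vector among the three just displayed, multiplied by
\[
 \phi=x^j(z-y^2/x)^m,\qquad j=d-m>0.
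\]
Since $G^{(t)}$ is a linear conjugate of $G$, we have $(JG^{(t)})^3=0$, and hence $(JG_0)^3=0$.

If the first vector were nonzero, then $\tr JG_0=\gamma_0\phi_z\neq0$. So $\gamma_0=0$. If the second were nonzero, then $JG_0$ would have zero first row, and its $(y,z)$ block would have trace $(\gamma_1-2\beta_0)y\phi_z/x$ and determinant $-\beta_0\gamma_1\phi\phi_z/x$. These cannot both vanish, so $\beta_0=\gamma_1=0$. Thus $\alpha\neq0$, and
\[
 JG_0(1,0,1)=
 \begin{pmatrix} j\alpha&0&m\alpha\\ 0&\beta_1&0\\ (j-1)\gamma_2&0&(m+1)\gamma_2\end{pmatrix}.
\]
The $(x,z)$ block has determinant $(j+m)\alpha\gamma_2$ and trace $j\alpha+(m+1)\gamma_2$. These cannot both vanish either, a contradiction.
\end{proof}

\subsection{Maps into a hyperbolic paraboloid}

\begin{lemma}\label{lem:paraboloid}
If $f,g\in K[x,y,z]$ and $J(f,g,fg)$ is nilpotent, then $\dd f\wedge\dd g=0$.
\end{lemma}

\begin{proof}
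We have $J(f,g,fg)=B\,J(f,g)$, where $B$ has rows $(1,0)$, $(0,1)$, $(g,f)$. The product in the other order,
\[
 N=J(f,g)\,B=\begin{pmatrix} f_x+gf_z& f_y+ff_z\\ g_x+gg_z& g_y+fg_z\end{pmatrix},
\]
is therefore nilpotent too. Let $\lm$ denote the leading monomial for the lexicographic order with $z>x>y$. If both $f$ and $g$ involve $z$, then $\lm((fg)_z)=\lm(f)\lm(g)/z$ is a multiple of $\lm(f)$ and of $\lm(g)$. It exceeds every monomial of $f_x+g_y$, contrary to $\tr N=0$. By symmetry we may assume that $f_z=0$.

The upper left entry of $N^2=0$ now reads $f_x^2+f_y(g_x+gg_z)=0$. If $f_y=0$, then $f$ is constant and we are done. Otherwise $g_x+gg_z$ is free of $z$. This forces $g_z=0$, since otherwise its leading monomial $\lm(g)^2/z$ would involve $z$. Hence $\dd f\wedge\dd g=(\det N)\,\dd x\wedge\dd y=0$.
\end{proof}

\subsection{The plane and the conic}\label{sub:conic}
Assume from now on that Theorem~\ref{thm:pair} fails for $H$. Then any two independent constant linear forms in $u,v,w$ are algebraically independent, and everything in this subsection holds in every system of coordinates.

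Let $L$ be the field of elements of $\Kcal$ that are algebraic over $K(u,v,w)$. It does not depend on the coordinates, and by~\eqref{eq:N3} it consists of all $f$ with $\dd u\wedge\dd v\wedge\dd f=0$. For $f\in L$ we write $\dd f=f_u\,\dd u+f_v\,\dd v$, with $f_u,f_v\in L$. Define $p,q,a,b,c\in L$ by
\[
 \dd w=p\,\dd u+q\,\dd v,\qquad \dd p=a\,\dd u+b\,\dd v,\qquad \dd q=b\,\dd u+c\,\dd v.
\]
If $q$ were constant, then $u$ and $w-qv$ would be algebraically dependent. Hence
\begin{equation}\label{eq:bc}
 (b,c)\neq(0,0).
\end{equation}

Put $\omega=\dd z-p\,\dd x-q\,\dd y$. After substitution for $\dd w$, equations~\eqref{eq:N2} and~\eqref{eq:N1} become
\[
 \dd u\wedge\dd v\wedge\omega=0,\qquad(\dd u\wedge\dd y+\dd x\wedge\dd v)\wedge\omega=0.
\]
With $\sigma=z-px-qy$ we have $\omega=\dd\sigma+x\,\dd p+y\,\dd q$. The first equation thus says that $\sigma\in L$, and so
\[
 \omega=A\,\dd u+B\,\dd v,\qquad A=ax+by+\sigma_u,\quad B=bx+cy+\sigma_v.
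\]
The second equation then reads $\dd u\wedge\dd v\wedge(A\,\dd x+B\,\dd y)=0$. Modulo $\dd u$ and $\dd v$, the form $A\,\dd x+B\,\dd y$ is the differential of
\begin{equation}\label{eq:conic}
 \tau=\tfrac12(ax^2+2bxy+cy^2)+\sigma_ux+\sigma_vy.
\end{equation}
Therefore $\tau\in L$, and~\eqref{eq:conic} is a relation of degree two between $x$ and $y$ over $L$. The prime ideal of all such relations in $L[X,Y]$ is not maximal, because $\Kcal=L(x,y)$ is transcendental over $L$. It is therefore generated by an irreducible factor $\Psi$ of this quadratic relation. The leading form $\Psi^+$ of $\Psi$ divides $aX^2+2bXY+cY^2$.

Call a nonzero vector $e\in\overline L{}^3$ a \emph{direction} if it is a zero of the leading form of every nonzero $F\in L[X,Y,Z]$ with $F(x,y,z)=0$. This notion is compatible with changes of coordinates. The directions are exactly the vectors
\begin{equation}\label{eq:directions}
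 (\xi,\ \eta,\ p\xi+q\eta),\qquad (\xi,\eta)\neq(0,0),\quad \Psi^+(\xi,\eta)=0.
\end{equation}
Indeed, the relations $Z-pX-qY-\sigma$ and $\Psi$ impose these conditions. Conversely, if $F$ is a relation, then $\Psi$ divides $F(X,Y,pX+qY+\sigma)$, so $\Psi^+$ divides $F^+(X,Y,pX+qY)$.

\subsection{Completion of the proof}
Let $G$ be the highest homogeneous part of $H$. The terms of top degree in $(JH)^3=0$ give $(JG)^3=0$. The components of $H(X,Y,Z)-(u,v,w)$ are relations over $L$, so $G$ vanishes at every direction. By Lemma~\ref{lem:top}, \emph{every direction is a zero of some nonzero linear form with coefficients in $K$.}

Choose a direction $e$, and take such a form as the coordinate $x$. By~\eqref{eq:directions} we have $\Psi^+(0,1)=0$, so $c=0$. Then $\dd q=b\,\dd u$, and $b\neq0$ by~\eqref{eq:bc}.

Suppose that $\deg\Psi=1$. Then $\Psi^+$ is a multiple of $X$, so $x\in L$. The independent forms $\dd x$ and $\omega$ now lie in the span of $\dd u$ and $\dd v$, and hence $\dd u$ is a combination of them. Both vanish on the vector $(0,1,q)$, so $u_y+qu_z=0$. Lemma~\ref{lem:slope} gives $u_y=u_z=0$, and nilpotence gives $u_x=0$. This contradicts $\dd u\wedge\dd v\neq0$.

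Suppose that $\deg\Psi=2$. Then $\Psi^+$ is a multiple of $X(aX+2bY)$, so there is a direction $e'$ with nonzero first coordinate. Keep $x$, and take as the coordinate $y$ a nonzero linear form over $K$ that vanishes at $e'$. In these coordinates,~\eqref{eq:directions} applied to $e$ and $e'$ gives $c=a=0$. Hence $b_u=a_v=0$ and $b_v=c_u=0$, so $b\in K^*$ by~\eqref{eq:bc}. Now
\[
 \dd q=b\,\dd u,\qquad\dd p=b\,\dd v,\qquad\dd(qp)=b\,\dd w.
\]
Thus $q$ and $p$ are algebraically independent polynomials, and $J(q,p,qp)=b\,JH$ is nilpotent. This contradicts Lemma~\ref{lem:paraboloid} and proves Theorem~\ref{thm:pair}.\qed

\section{Normal form and tameness}\label{sec:normal}

The field $K$ is again an arbitrary field of characteristic zero.

\begin{theorem}[Classification, {\cite[Theorem~4.1]{WY}}]\label{thm:main}
Suppose that $H\in K[x,y,z]^3$ vanishes at the origin and has linearly independent components over $K$. Then $JH$ is nilpotent if and only if $T\circ H\circ T^{-1}=\Ncal_P$ for some $T\in\GL_3(K)$ and some nonconstant $P\in K[t]$ with $P(0)=0$.
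\end{theorem}

\subsection{Solving for the second variable}

\begin{proposition}\label{prop:normal}
Let $H$ be as in Theorem~\ref{thm:main}, with $JH$ nilpotent and $\dd u\wedge\dd w=0$. Then a change of coordinates over $K$ brings $H$ to the form~\eqref{eq:family}.
\end{proposition}

\begin{proof}
Write $\dd w=p\,\dd u$ and $\dd p=a\,\dd u$, with $p$ and $a$ algebraic over $K(u)$. Here $a\neq0$, since otherwise $p\in K$ and $w=pu$. We also have $u_y\neq0$. For if $u_y=0$, then $w_y=0$, and nilpotence gives first $v_y=0$ and then $u_x+pu_z=0$. By Lemma~\ref{lem:slope}, $u$ would be constant, and hence zero.

\smallskip\noindent\emph{A linear system.}
Since $u_y\neq0$, the triple $(x,u,z)$ is a transcendence basis of $\Kcal$. Let $\delta_x,\delta_u,\delta_z$ be its derivations, and put $\Delta=\delta_x+p\,\delta_z$. Dividing~\eqref{eq:N1} and~\eqref{eq:N2} by $\dd x\wedge\dd u\wedge\dd z$ gives
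\begin{equation}\label{eq:linear}
 \Delta y=\delta_uv,\qquad\Delta v=0.
\end{equation}
The derivations $\delta_x$ and $\delta_z$ kill $p$ and $a$. Hence $\Delta$ commutes with $\delta_z$, and
\begin{equation}\label{eq:commutator}
 \delta_u\Delta^n=\Delta^n\delta_u+na\,\delta_z\Delta^{n-1}\qquad(n\geq1).
\end{equation}
Finally, applying $\delta_u$ to the polynomial $u(x,y,z)$ gives
\begin{equation}\label{eq:unit}
 u_y\cdot\delta_uy=1.
\end{equation}

\smallskip\noindent\emph{First use of the unit identity.}
By~\eqref{eq:linear} and~\eqref{eq:commutator} we have $\Delta^3y=\Delta^2\delta_uv=0$, and then $\Delta^4\delta_uy=0$. Also $\Delta x=1$ and $\Delta^2z=0$. So the polynomial ring $(\ker\Delta)[x]$ contains $x$, $y$, $z$, and $\delta_uy$. It therefore contains both factors of~\eqref{eq:unit}. Its units lie in $\ker\Delta$, whence $\Delta\delta_uy=0$.

Consequently, if $\delta_z^{3-n}\Delta^ny=0$ with $1\leq n\leq3$, then applying $\delta_u$ and using~\eqref{eq:commutator} gives $\delta_z^{4-n}\Delta^{n-1}y=0$. Starting from $n=3$, we obtain
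\[
 \Delta^3y=\delta_z\Delta^2y=\delta_z^2\Delta y=\delta_z^3y=0.
\]
As $\delta_x=\Delta-p\,\delta_z$, every product of three of the derivations $\delta_x,\delta_z$ kills $y$. Thus $y$ is a polynomial of degree at most two in $x,z$ over the field $M=\ker\delta_x\cap\ker\delta_z$.

\smallskip\noindent\emph{Second use of the unit identity.}
The field $M$ is algebraic over $K(u)$, so $M[x,z]$ is a polynomial ring, and $\delta_u$ acts on it coefficientwise. This ring again contains both factors of~\eqref{eq:unit}, so $\delta_uy\in M$. The coefficients of the nonconstant monomials of $y$ are therefore killed by $\delta_u$ as well, and they lie in $K$. Hence
\[
 \rho:=y+Q(x,z)\in M\qquad\text{for some } Q\in K[x,z],\quad\deg Q\leq2,\quad Q(0)=0.
\]
Since $K[x,y,z]=K[\rho][x,z]$ and $u,w\in M$, we get $u=f(\rho)$ and $w=g(\rho)$, with $f,g\in tK[t]$ linearly independent.

\smallskip\noindent\emph{Normalization.}
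Absorb the linear part of $Q$ into $y$, and change $x,z$ linearly so that $0<\deg f<\deg g$. These changes of coordinates preserve the hypotheses, so~\eqref{eq:linear} holds in the new coordinates, and $Q$ is now a quadratic form. The partial derivatives with respect to $(x,\rho,z)$ are $\delta_x$, $f'\delta_u$, $\delta_z$, and $p=g'/f'$. The first equation of~\eqref{eq:linear} becomes $\partial v/\partial\rho=-f'Q_x-g'Q_z$. Thus
\[
 v=\Lambda(x,z)-f(\rho)Q_x-g(\rho)Q_z,\qquad\Lambda\in K[x,z],\quad\Lambda(0)=0.
\]
The second equation then becomes
\[
 f'\Lambda_x+g'\Lambda_z=f'\,(fQ_{xx}+gQ_{xz})+g'\,(fQ_{xz}+gQ_{zz})=\frac{\dd}{\dd\rho}Q(f,g).
\]
The right side is free of $x$ and $z$, and $f',g'$ are linearly independent. So $\Lambda$ is a linear form, and integration gives $Q(f,g)=\Lambda(f,g)$. Since
\[
 \deg g^2>\deg fg>\max(\deg f^2,\deg g),
\]
we must have $Q=\kappa x^2$ with $\kappa\in K$. If $\kappa=0$, then $\Lambda=0$ and $v=0$, which is excluded. So $\kappa\neq0$, and $\Lambda(f,g)=\kappa f^2$ shows that $\Lambda$ involves $z$. In the coordinates $(x,\tilde y,\tilde z)=(x,y/\kappa,\Lambda/\kappa)$, the components of $H$ are
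\[
 \bigl(u,\ v/\kappa,\ \Lambda(u,w)/\kappa\bigr)=(u,\ \tilde z-2xu,\ u^2),\qquad u=f\bigl(\kappa(\tilde y+x^2)\bigr).
\]
This is $\Ncal_P$ with $P(t)=f(\kappa t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $JH$ is nilpotent, apply Theorem~\ref{thm:pair} and then Proposition~\ref{prop:normal}. Conversely, substitution shows that
\begin{equation}\label{eq:factor}
 \id+s\Ncal_P=(x,\,y-x^2+sz,\,z)\circ\bigl(x+sP(y),\,y,\,z+sP(y)^2\bigr)\circ(x,\,y+x^2,\,z).
\end{equation}
Each factor has Jacobian determinant one, so $\det(I+sJ\Ncal_P)=1$.
\end{proof}

This completes the proof of the classification. The rest of the paper derives its consequences.

\subsection{Tame factorizations}

\begin{theorem}[Tameness, {\cite[Theorem~4.6]{WY}}]\label{thm:tame}
If $H\in K[x,y,z]^3$ has nilpotent Jacobian, then $\id+sH$ is a tame automorphism over $K[s]$. In particular, $\id+H$ is tame over $K$.
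\end{theorem}

\begin{proof}
After composing with a translation we may assume that $H(0)=0$. If the components are linearly independent, use Theorem~\ref{thm:main} and~\eqref{eq:factor}. Otherwise we may assume that $H=(u,v,0)$, with $J_{x,y}(u,v)$ nilpotent. We claim that
\begin{equation}\label{eq:relation}
 a_1u+a_2v\in K[z]\qquad\text{for some coprime }a_1,a_2\in K[z].
\end{equation}
This is clear if $u\in K[z]$. If not, take differentials over the ground field $K(z)$. The vanishing determinant gives $\dd v=q\,\dd u$ with $\dd u\wedge\dd q=0$, and the vanishing trace gives $u_x+qu_y=0$. By Lemma~\ref{lem:slope}, $q\in K(z)$. Then $v-qu\in K(z)$, and clearing the denominator of $q$ proves the claim.

Complete the row $(a_1,a_2)$ to a matrix $S\in\SL_2(K[z])$, and let $S$ act on $(x,y)$. By Euclid's algorithm this is a product of elementary automorphisms. It conjugates $\id+sH$ to $\id+s(\tilde u,\tilde v,0)$, where $\tilde u\in K[z]$ and, by the trace condition, $\tilde v\in K[x,z]$. The last map is a product of two elementary ones.
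\end{proof}

\section{Stable tameness of block extensions}\label{sec:blocks}

Only this section uses substantial outside results. Let $R$ be a polynomial ring over $K$ in finitely many variables. Berson, van den Essen, and Wright~\cite[Theorem~4.12]{BEW} proved that a polynomial automorphism over $R$ is stably tame over $R$ if it is tame over the residue field of every prime ideal of $R$. Suslin's theorem says that for $l\geq3$ the group $\GL_l(R)$ is generated by $\GL_l(K)$ and the elementary matrices; see~\cite[Theorem~3.23]{BEW}.

\begin{theorem}[Stable tameness, {\cite[Theorem~5.6]{WY}}]\label{thm:blocks}
Let $n\geq6$. Suppose that $H\in K[x_1,\dots,x_n]^n$ has nilpotent Jacobian and that $H_1,\dots,H_{n-3}\in K[x_1,x_2,x_3]$. Then $\id+H$ is a stably tame automorphism over $K$.
\end{theorem}

\begin{proof}
Let $\zeta$ denote the first $n-3$ variables and $\psi$ the last three. Put $R=K[\zeta]$ and write
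\[
 \id+H=(F(\zeta),\psi)\circ(\zeta,\Theta),\qquad\Theta\in R[\psi]^3.
\]
The matrix $JH$ is block triangular, so its first and last $3\times3$ diagonal blocks are nilpotent. By Theorem~\ref{thm:tame}, the first three components of $F$ form a tame map. The other components contribute elementary factors, so $F$ is tame.

By the same theorem, $\Theta$ is tame over every residue field of $R$, including $\Frac R$. Since $\det J_\psi\Theta=1$, the formal inverse of $\Theta-\Theta|_{\psi=0}$ has coefficients in $R$. It coincides with the polynomial inverse over $\Frac R$, so $\Theta$ is an automorphism over $R$. The first result quoted above makes $\Theta$ stably tame over $R$, and the second then makes $(\zeta,\Theta)$ stably tame over $K$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The theorem of de Bondt and van den Essen~\cite{BE} is an input in~\cite{WY} and a corollary here. Let $H\in K[x,y,z]^3$ be homogeneous of degree $d\geq1$, with $JH$ nilpotent. No map $\Ncal_P$ is homogeneous, so by Theorem~\ref{thm:main} we may assume that $H=(u,v,0)$. The part of degree $d$ in~\eqref{eq:relation} is a relation of the same kind with the constant coefficients $(a_1(0),a_2(0))\neq(0,0)$. The matrix $S$ can therefore be chosen constant, and it triangularizes $H$.

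The calculation in Section~\ref{sub:conic} applies equally to rational maps, but Theorem~\ref{thm:pair} does not. For $f=xy$ and $g=z/x-y^2$, the matrix $N$ of Lemma~\ref{lem:paraboloid} is
\[
 \begin{pmatrix} y&x\\ -y^2/x&-y\end{pmatrix}.
\]
Hence $(f,g,fg)$ has nilpotent Jacobian. Its image is dense in a hyperbolic paraboloid, which is not a cylinder, so it has no dependent pair. The case of two directions thus cannot be excluded by differential identities alone, and some use of polynomiality, as in Lemma~\ref{lem:paraboloid}, is unavoidable.

\begin{thebibliography}{99}

\bibitem{AP}
I.~V. Arzhantsev and A.~P. Petravchuk, \emph{Closed polynomials and saturated subalgebras of polynomial algebras}, Ukrainian Math. J. \textbf{59} (2007), 1783--1790.

\bibitem{BCW}
H.~Bass, E.~H. Connell, and D.~Wright, \emph{The Jacobian conjecture: Reduction of degree and formal expansion of the inverse}, Bull. Amer. Math. Soc. (N.S.) \textbf{7} (1982), 287--330.

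\bibitem{BEW}
J.~Berson, A.~van den Essen, and D.~Wright, \emph{Stable tameness of two-dimensional polynomial automorphisms over a regular ring}, Adv. Math. \textbf{230} (2012), 2176--2197.

\bibitem{BE}
M.~de Bondt and A.~van den Essen, \emph{The Jacobian conjecture: Linear triangularization for homogeneous polynomial maps in dimension three}, J. Algebra \textbf{294} (2005), 294--306.

\bibitem{CE}
M.~Chamberland and A.~van den Essen, \emph{Nilpotent Jacobians in dimension three}, J. Pure Appl. Algebra \textbf{205} (2006), 146--155.

\bibitem{EssenBook}
A.~van den Essen, \emph{Polynomial automorphisms and the Jacobian conjecture}, Progress in Mathematics, vol.~190, Birkh\"auser, Basel, 2000.

\bibitem{Essen2026}
A.~van den Essen, \emph{An elementary way to find a counterexample to the Jacobian Conjecture}, preprint, arXiv:2609.17795, 2026.

\bibitem{Gao}
S.~Gao, \emph{Counterexamples to the Jacobian conjecture in dimensions greater than two}, preprint, arXiv:2608.00222, 2026.

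\bibitem{HY}
Y.~He and D.~Yan, \emph{The classification of some polynomial maps in dimension three}, preprint, arXiv:2609.13843, 2026.

\bibitem{Keller}
O.-H. Keller, \emph{Ganze Cremona-Transformationen}, Monatsh. Math. Phys. \textbf{47} (1939), 299--306.

\bibitem{WY}
J.~Wang and D.~Yan, \emph{Nilpotent Jacobian maps in dimension three and stable tameness in block extensions}, preprint, arXiv:2609.16580, 2026.

\bibitem{Yagzhev}
A.~V. Yagzhev, \emph{On Keller's problem}, Siberian Math. J. \textbf{21} (1980), 747--754.

\bibitem{YT}
D.~Yan and G.~Tang, \emph{Polynomial maps with nilpotent Jacobians in dimension three}, Linear Algebra Appl. \textbf{489} (2016), 298--323.

\end{thebibliography}

\end{document}
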